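\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[A Direct Proof of Critical Morrey Rigidity]{A Direct Proof of Critical Morrey Rigidity for Five-Dimensional Stationary Navier--Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Wang, Wang, Yang and Yu recently showed that a smooth stationary Navier--Stokes flow on $\R^5\setminus\{0\}$ vanishes as soon as
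\[
 \sup_{R>0}R^{-2}\int_{B_R}|u|^3\,dx<\infty .
\]
We give a short proof of this theorem that needs neither compactness nor tangent flows. One Sobolev estimate, applied with a logarithmic cutoff, shows that the head pressure is nonpositive. A nonnegative scaled energy is then nondecreasing in the radius, and one explicit test function shows that it tends to zero at infinity. The pressure is normalized on annuli, away from the puncture.

The same estimates give short proofs of their removable-singularity criterion and of their four-dimensional rigidity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stationary Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0
\end{equation}
in open subsets of $\R^n$, mainly for $n=5$. The system is preserved by the rescaling
\begin{equation}\label{eq:scaling}
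 u^{(\lambda)}(x)=\lambda u(\lambda x),\qquad p^{(\lambda)}(x)=\lambda^2p(\lambda x),
\end{equation}
and in dimension five the associated dimensionless quantities include
\[
 C_5(R):=R^{-2}\int_{B_R}|u|^3\,dx,\qquad
 E_5(R):=R^{-1}\int_{B_R}|\nabla u|^2\,dx .
\]
Chen--Wang--Wang--Yang--Yu \cite{CWWYY} proved that a smooth solution on $\R^5\setminus\{0\}$ with bounded $C_5$ is trivial. Our purpose is to give a simpler proof of this result, which is Theorem \ref{thm:main} below. We also recover its local and four-dimensional companions. All three theorems are due to \cite{CWWYY}, and our contribution lies in the proofs.

\subsection{Regularity criteria and isolated singularities}

A distributional solution of \eqref{eq:NS} in $G\subset\R^5$ is called a suitable weak solution if $u\in H^1_{\rm loc}(G)$, $p\in L^{3/2}_{\rm loc}(G)$, and
\[
 |\nabla u|^2\le\Delta\frac{|u|^2}{2}-\diver(Hu)\quad\text{in }\mathcal D'(G),
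 \qquad H:=\frac{|u|^2}{2}+p .
\]
The function $H$ is the head pressure. Struwe \cite{Struwe88} developed for this class a counterpart of the Caffarelli--Kohn--Nirenberg theory \cite{CKN}, in which smallness of $E_5$ at all small scales implies regularity. Smallness at one scale is enough: see Jia--\v{S}ver\'ak \cite{JS} and Cui \cite{Cui} for $C_5$, and Li--Yu \cite{LY} for $E_5$. At an isolated singularity no smallness is needed.

\begin{Thm}[{\cite[Theorem 1.1]{CWWYY}}]\label{thm:removable}
Suppose that a suitable weak solution $(u,p)$ in $B_1\subset\R^5$ is smooth away from the origin. If $E_5$ or $C_5$ is bounded on $(0,r_0)$ for some $r_0\in(0,1)$, then $(u,p)$ is smooth in $B_1$.
\end{Thm}

\begin{Rem}
In \cite{CWWYY} this is deduced from a global rigidity statement for weak solutions by a blow-up argument. We show directly that $\liminf_{R\downarrow0}C_5(R)=0$ and then apply the one-scale criterion.
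\end{Rem}

\subsection{Rigidity under scale-invariant bounds}

\v{S}ver\'ak \cite{Sverak} classified the smooth $(-1)$-homogeneous solutions on $\R^n\setminus\{0\}$. The nontrivial ones are the Landau solutions when $n=3$, and there are none when $n\ge4$. For $n\ge4$, Bang--Gui--Liu--Wang--Xie \cite{BGLWX} replaced homogeneity by the bound $|u(x)|\le C|x|^{-1}$. For $n\ge5$, Gui--Liu--Wang--Xie \cite{GLWX} have recently treated the corresponding pointwise bound in terms of the distance to a line, using Green functions of the adjoint drift operator. The main theorem assumes no pointwise bound. It involves only
\[
 \cM_{3,n}(u):=\sup_{R>0}R^{3-n}\int_{B_R}|u|^3\,dx .
\]

\begin{Thm}[{\cite[Theorem 1.4]{CWWYY}}]\label{thm:main}
Let $(u,p)$ be a smooth solution of \eqref{eq:NS} in $\R^5\setminus\{0\}$ with $\cM_{3,5}(u)<\infty$. Then $u\equiv0$ and $p$ equals a constant $c$. This $c$ is the only constant for which
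\begin{equation}\label{eq:normalization}
 \sup_{R>0}R^{-2}\int_{B_R}|p-c|^{3/2}\,dx\le C\cM_{3,5}(u).
\end{equation}
\end{Thm}

\begin{Rem}
The only outside facts used in our proof of Theorem \ref{thm:main} are the H\"older and Sobolev inequalities, Weyl's lemma and the mean value property of harmonic functions, and the boundedness of the Riesz transforms on $L^{3/2}(\R^n)$ \cite{Stein}.
\end{Rem}

Let $0<R_0\le\infty$, with $B_\infty=\R^n$. We shall work with smooth solutions in $B_{R_0}\setminus\{0\}$ such that
\begin{equation}\label{eq:Morrey}
 \int_{B_R}\bigl(|u|^3+|p|^{3/2}\bigr)\,dx\le KR^{n-3}\qquad(0<R<R_0).
\end{equation}
By Proposition \ref{prop:pressure}, the pressure part of this bound follows from the velocity part once a constant is subtracted from $p$. Theorem \ref{thm:main} thus reduces to two statements.

\begin{Prop}\label{prop:sign}
If a smooth solution in $\R^5\setminus\{0\}$ satisfies \eqref{eq:Morrey} with $R_0=\infty$, then $H\le0$.
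\end{Prop}

\begin{Prop}\label{prop:rigidity}
If a smooth solution in $\R^5\setminus\{0\}$ satisfies \eqref{eq:Morrey} with $R_0=\infty$ and has $H\le0$, then $u\equiv0$ and $p\equiv0$.
\end{Prop}

The cutoff used for Proposition \ref{prop:sign} also settles dimension four.

\begin{Thm}[{\cite[Theorem 1.11]{CWWYY}}]\label{thm:four}
Let $(u,p)$ be a smooth solution of \eqref{eq:NS} in $\R^4\setminus\{0\}$ with $\cM_{3,4}(u)<\infty$. Then $u\equiv0$ and $p$ is constant.
\end{Thm}

\subsection{Main ideas and their origins}

The plan of bounding $H$ from above and then testing the pressure equation with radial functions goes back to Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR} and Struwe \cite{Struwe95}. It was applied to rigidity in \cite{BGLWX} and in \cite{CWWYY}, which contains the only earlier proof of Theorem \ref{thm:main} known to us. We keep this plan and shorten each of its parts.

\medskip
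\noindent\textbf{1. Quadratic growth and the sign of $H$.}
As in \cite{BGLWX,CWWYY}, we estimate $H_+^{3/4}$. The argument of \cite{CWWYY} passes through a renormalized inequality, a hole-filling iteration, a monotone flux, and two rounds of estimates at its endpoints. We observe that both error terms in the Caccioppoli inequality, including the drift term, are controlled by the single number
\[
 \int\bigl(|u|^3+H_+^{3/2}\bigr)|\nabla\eta|^2\,dx .
\]
The density in parentheses has mass $O(R^2)$ in $B_R$, like area in the plane. A logarithmic cutoff $\eta$ therefore makes this number arbitrarily small. This use of quadratic growth is classical for subharmonic functions \cite{CY,Karp}, and our estimate is one step of Moser's method for divergence-free drifts; see \cite{FS} for that theory.

\medskip
\noindent\textbf{2. An inequality in place of tangent flows.}
Write $u_r=u\cdot x/|x|$. Up to sign, the radial flux of \cite[Lemma 3.1]{CWWYY} equals the volume integral
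\[
 \Phi(R):=R^{-3}\int_{B_R}\Bigl(\frac32|u|^2-5H\Bigr)\,dx .
\]
When $H\le0$, this function is nonnegative as well as nondecreasing, so only its limit at infinity matters. Its derivative controls the defect $u_r^2+|H|$. We add the energy identity to the pressure equation and test with $(1-|x|^2)_+^3$. The Hessian of this function is negative in the tangential directions, so the defect controls the whole velocity. The resulting inequality is a quantitative form of \cite[Proposition 3.2]{CWWYY}. It replaces the compactness theory, the blow-up and blow-down limits, and the classification of those limits.

\medskip
\noindent\textbf{3. The pressure on annuli.}
The usual local decomposition of the pressure bounds the oscillation of $p$ on each dyadic annulus, and a geometric series selects the additive constant. We therefore do not have to construct a second pressure on $\R^n$ and identify it with the first. In \cite{CWWYY} that step requires Bogovskii corrections and a further iteration.

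\medskip
Sections \ref{sec:sign} and \ref{sec:rigidity} prove the two propositions, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. Sections \ref{sec:removable} and \ref{sec:four}, which the main theorem does not use, treat removability and dimension four. The pressure estimate is proved in the appendix.

\section{Preliminaries and the sign of the head pressure}\label{sec:sign}

We record the differential identities and the cutoffs, and then prove that $H\le0$. Repeated indices are summed. Unless stated otherwise, $C$ may depend on $n$ and on the constant $K$ in \eqref{eq:Morrey}.

\subsection{Basic identities and logarithmic cutoffs}

For a smooth solution, the scalar product of the momentum equation with $u$ and the divergence of that equation read
\begin{equation}\label{eq:pointwise}
 \Delta\frac{|u|^2}{2}-\diver(Hu)=|\nabla u|^2,\qquad
 -\Delta p=\partial_i\partial_j(u_iu_j)=\partial_iu_j\,\partial_ju_i .
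\end{equation}
With $\cL:=\Delta-u\cdot\nabla$, it follows that
\begin{equation}\label{eq:subsolution}
 \cL H=|\nabla u|^2-\partial_iu_j\,\partial_ju_i\ge0 .
\end{equation}

Fix $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For integers $L\ge1$ put
\[
 \eta_L(x):=\zeta\bigl(L^{-1}\log_2|x|\bigr).
\]
Then $\eta_L\in C_c^\infty(\R^n\setminus\{0\})$, and $\eta_L\to1$ pointwise on $\R^n\setminus\{0\}$ as $L\to\infty$.

\begin{Lem}\label{lem:log}
Let $s>1$, and let $f\ge0$ satisfy $\int_{B_R}f\,dx\le NR^s$ for all $R>0$. Then
\[
 \int f|\nabla\eta_L|^s\,dx\le C_sNL^{1-s}.
\]
\end{Lem}

\begin{proof}
Since $|\nabla\eta_L|\le C/(L|x|)$, each annulus $\{2^j\le|x|<2^{j+1}\}$ contributes at most $C_sNL^{-s}$. The support of $\eta_L$ is covered by $4L$ such annuli.
\end{proof}

\subsection{The positive part of the head pressure: proof of Proposition \ref{prop:sign}}

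\begin{Lem}\label{lem:head}
Let $(u,p)$ be a smooth solution in an open set $G\subset\R^5$, and let $\eta\in C_c^\infty(G)$ with $0\le\eta\le1$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:head}
 \Bigl(\int\eta^{10}H_+^{5/2}\,dx\Bigr)^{3/5}\le C(\kappa+\kappa^3),
 \qquad
 \kappa:=\int\bigl(|u|^3+H_+^{3/2}\bigr)|\nabla\eta|^2\,dx .
\end{equation}
\end{Lem}

\begin{proof}
For $\eps>0$ let $z=\frac12\bigl(H+\sqrt{H^2+\eps^2}\bigr)$ and $W=z^{3/4}$. Both are smooth and positive. As $z$ is an increasing convex function of $H$, \eqref{eq:subsolution} gives $\cL z\ge0$. Hence
\[
 \cL(W^2)=\frac32z^{1/2}\cL z+\frac34z^{-1/2}|\nabla z|^2\ge\frac43|\nabla W|^2 .
\]
Multiply by $\eta^6$ and integrate by parts, using $\diver u=0$:
\[
 \frac43\int\eta^6|\nabla W|^2\,dx
 \le-12\int\eta^5W\nabla W\cdot\nabla\eta\,dx+6\int\eta^5W^2u\cdot\nabla\eta\,dx .
\]
Set $X=\|\eta^3W\|_{L^{10/3}}$. By the Sobolev inequality, and Young's inequality for the first term on the right,
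\begin{equation}\label{eq:Cacc}
 X^2\le C\int|\nabla(\eta^3W)|^2\,dx
 \le C\int W^2|\nabla\eta|^2\,dx+C\int\eta^5W^2|u||\nabla\eta|\,dx .
\end{equation}
The last integrand factors as
\[
 (\eta^3W)^{5/3}\cdot\bigl(|u|^3|\nabla\eta|^2\bigr)^{1/3}\cdot\bigl(W^2|\nabla\eta|^2\bigr)^{1/6}.
\]
Put $\kappa_\eps=\int(|u|^3+W^2)|\nabla\eta|^2\,dx$. H\"older's inequality with exponents $2,3,6$ turns \eqref{eq:Cacc} into
\[
 X^2\le C\kappa_\eps+C\kappa_\eps^{1/2}X^{5/3}.
\]
Since $X$ is finite, Young's inequality gives $X^2\le C(\kappa_\eps+\kappa_\eps^3)$. Finally $z\to H_+$ uniformly as $\eps\downarrow0$, which yields \eqref{eq:head}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Take $\eta=\eta_L$ in Lemma \ref{lem:head}. By \eqref{eq:Morrey} and Lemma \ref{lem:log} with $s=2$, we have $\kappa\le C/L$. Letting $L\to\infty$ and using Fatou's lemma, we get $\int H_+^{5/2}\,dx=0$.
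\end{proof}

\section{Rigidity under the sign condition: proof of Proposition \ref{prop:rigidity}}\label{sec:rigidity}

We compute $\Phi'$ and then estimate the velocity by the scaled defect
\[
 \delta(R):=R^{-3}\int_{B_R}\bigl(u_r^2+|H|\bigr)\,dx .
\]
In the three lemmas below, $(u,p)$ is a smooth solution in $B_{R_0}\setminus\{0\}\subset\R^5$ satisfying \eqref{eq:Morrey}, and no sign is imposed on $H$. By H\"older's inequality,
\begin{equation}\label{eq:Holder}
 \int_{B_R}\bigl(|u|^2+|p|\bigr)\,dx\le CR^3,\qquad
 \int_{B_R}|H||u|\,dx\le CR^2\qquad(0<R<R_0).
\end{equation}
In particular, $|\Phi|+\delta\le C$ on $(0,R_0)$.

\subsection{Integral identities and monotonicity}

\begin{Lem}\label{lem:identities}
We have $u\in H^1_{\rm loc}(B_{R_0})$, and for every $\phi\in C_c^2(B_{R_0})$,
\begin{align}
 \int|\nabla u|^2\phi\,dx&=\int\Bigl(\frac{|u|^2}{2}\Delta\phi+Hu\cdot\nabla\phi\Bigr)\,dx,\label{eq:E}\\
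 -\int u_iu_j\partial_{ij}\phi\,dx&=\int p\,\Delta\phi\,dx.\label{eq:P}
\end{align}
\end{Lem}

\begin{proof}
Let $\chi_\eps(x)=\chi(x/\eps)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $B_1$, and $\chi=1$ outside $B_2$. By \eqref{eq:pointwise}, both identities hold for $\chi_\eps\phi$. By \eqref{eq:Holder}, the terms containing a derivative of $\chi_\eps$ are $O(\eps^{-2}\eps^3+\eps^{-1}\eps^2)=O(\eps)$. Taking $\phi\ge0$ and using Fatou's lemma, we see that $|\nabla u|^2$ is locally integrable in $B_{R_0}$. Dominated convergence then gives \eqref{eq:E} and \eqref{eq:P}. Since also $\int|u|^2|\nabla\chi_\eps|^2\,dx=O(\eps)$, we have $\chi_\eps u\to u$ and $\nabla(\chi_\eps u)\to\nabla u$ in $L^2_{\rm loc}$. Thus $u\in H^1_{\rm loc}(B_{R_0})$.
\end{proof}

\begin{Lem}\label{lem:monotone}
For $0<R<R_0$,
\begin{equation}\label{eq:monotone}
 \Phi'(R)=R^{-3}\int_{\partial B_R}\bigl(3u_r^2-2H\bigr)\,dS .
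\end{equation}
\end{Lem}

\begin{proof}
For small $\eps>0$, let $g$ be smooth and nonincreasing, with $g=1$ on $[0,R]$ and $g=0$ on $[R+\eps,\infty)$. The function $\phi(x)=-\int_{|x|}^\infty tg(t)\,dt$ has gradient $g(|x|)x$, so \eqref{eq:P} becomes
\[
 \int g(|x|)\bigl(|u|^2+5p\bigr)\,dx=-\int|x|g'(|x|)\bigl(u_r^2+p\bigr)\,dx .
\]
The solution is continuous near $\partial B_R$, and letting $\eps\downarrow0$ gives
\[
 \int_{B_R}\bigl(|u|^2+5p\bigr)\,dx=R\int_{\partial B_R}\bigl(u_r^2+p\bigr)\,dS .
\]
Since $\Phi(R)=-R^{-3}\int_{B_R}(|u|^2+5p)\,dx$, we conclude that
\[
 \Phi'(R)=R^{-3}\int_{\partial B_R}\bigl[3(u_r^2+p)-|u|^2-5p\bigr]\,dS ,
\]
which is \eqref{eq:monotone}.
\end{proof}

\subsection{The defect controls the velocity}

\begin{Lem}\label{lem:defect}
If $0<2R<R_0$, then
\begin{equation}\label{eq:defect}
 C_5(R/2)\le C\,\delta(R)^{1/8}.
\end{equation}
\end{Lem}

\begin{proof}
The rescaling \eqref{eq:scaling} leaves $K$ unchanged, so we may assume $R=1$ and $R_0>2$. Write $\delta=\delta(1)$. Use \eqref{eq:E} with a cutoff supported in $B_2$ and equal to one on $B_1$. Together with \eqref{eq:Holder} and the Sobolev inequality, this gives $\|u\|_{L^{10/3}(B_1)}\le C\|u\|_{H^1(B_1)}\le C$. By interpolation,
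\begin{equation}\label{eq:radial}
 \|u_r\|_{L^3(B_1)}\le\|u_r\|_{L^2(B_1)}^{1/6}\|u\|_{L^{10/3}(B_1)}^{5/6}\le C\delta^{1/12}.
\end{equation}

Now let $w=(1-|x|^2)_+$ and $\phi=w^3\in C_c^2(B_2)$. Then
\[
 \nabla\phi=-6w^2x,\qquad \partial_{ij}\phi=-6w^2\delta_{ij}+24w\,x_ix_j ,
\]
where $\delta_{ij}$ is the Kronecker symbol. The sum of \eqref{eq:E} and \eqref{eq:P} is therefore
\[
 \int_{B_1}\bigl(w^3|\nabla u|^2+6w^2|u|^2\bigr)\,dx
 =\int_{B_1}\bigl(24w(x\cdot u)^2+H\Delta\phi-6w^2H\,x\cdot u\bigr)\,dx .
\]
We have $w\ge3/4$ on $B_{1/2}$ and $|x\cdot u|\le|u_r|$ on $B_1$. Using \eqref{eq:Morrey}, \eqref{eq:radial} and $\delta\le C$, we obtain
\[
 \|u\|_{H^1(B_{1/2})}^2\le C\delta+C\|H\|_{L^{3/2}(B_1)}\|u_r\|_{L^3(B_1)}\le C\delta^{1/12}.
\]
The embedding $H^1(B_{1/2})\subset L^3(B_{1/2})$ gives \eqref{eq:defect}.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
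Since $H\le0$, the bounded function $\Phi$ is nonnegative, and it is nondecreasing by \eqref{eq:monotone}. The same formula gives
\[
 \int_{\R^5}\frac{u_r^2+|H|}{|x|^3}\,dx\le\int_0^\infty\Phi'(R)\,dR<\infty .
\]
By dominated convergence,
\[
 \delta(R)=\int_{B_R}\frac{|x|^3}{R^3}\,\frac{u_r^2+|H|}{|x|^3}\,dx\longrightarrow0
 \qquad(R\to\infty).
\]
H\"older's inequality and Lemma \ref{lem:defect} now show that
\[
 \Phi(R)\le C\,C_5(R)^{2/3}+5\delta(R)\le C\delta(2R)^{1/12}+5\delta(R)\longrightarrow0
 \qquad(R\to\infty).
\]
A nonnegative nondecreasing function with limit zero at infinity vanishes identically. Hence $\frac32|u|^2+5|H|\equiv0$, that is, $u\equiv0$ and $p\equiv0$.
\end{proof}

\section{Rigidity in dimension five: proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to combine the two propositions with the normalization of the pressure.

\begin{proof}[Proof of Theorem \ref{thm:main}]
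Proposition \ref{prop:pressure} provides a constant $c$ such that $(u,p-c)$ satisfies \eqref{eq:Morrey} with $R_0=\infty$. The head pressure of this pair is nonpositive by Proposition \ref{prop:sign}, so $u\equiv0$ and $p\equiv c$ by Proposition \ref{prop:rigidity}. Both sides of \eqref{eq:normalization} then vanish. For $c'\ne c$, the quantity $R^{-2}\int_{B_R}|p-c'|^{3/2}\,dx=|B_1||c-c'|^{3/2}R^3$ is unbounded, which proves uniqueness.
\end{proof}

\section{Removable singularities: proof of Theorem \ref{thm:removable}}\label{sec:removable}

In a punctured ball, Lemma \ref{lem:head} no longer gives $H\le0$. It does show that $H_+$ is negligible at small scales, and this suffices to make the defect small along a sequence of radii. We then use the following published criterion.

\begin{Prop}[{\cite{JS}; \cite[Theorem 1.1]{Cui}}]\label{prop:epsilon}
There is an absolute constant $\eps_*>0$ with the following property. Every suitable weak solution in $B_2\subset\R^5$ with $\int_{B_1}|u|^3\,dx<\eps_*$ is smooth near the origin.
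\end{Prop}

Some authors include integrability of $\nabla p$ in the definition of suitability. In the interior this is automatic, since $-\Delta p=\diver((u\cdot\nabla)u)$ and $(u\cdot\nabla)u\in L^{5/4}_{\rm loc}$ imply $\nabla p\in L^{5/4}_{\rm loc}$.

\begin{proof}[Proof of Theorem \ref{thm:removable}]
\emph{Step 1: reduction to \eqref{eq:Morrey}.}
Suppose that $E_5$ is bounded near zero, and let $m_j$ be the mean of $u$ over $A_j=\{2^j<|x|<2^{j+2}\}$. For all sufficiently negative $j$, the Sobolev--Poincar\'e inequality gives
\[
 \Bigl(\frac1{|A_j|}\int_{A_j}|u-m_j|^3\,dx\Bigr)^{1/3}\le C\,2^{-j}E_5(2^{j+2})^{1/2}.
\]
Lemma \ref{lem:dyadic} with $s=3$ and $a=1$ yields a constant vector $m$ such that $\int_{B_R}|u-m|^3\,dx=O(R^2)$ as $R\downarrow0$. Thus $C_5$ is bounded near zero under either hypothesis. Subtracting a constant from $p$ does not affect suitability. By Proposition \ref{prop:pressure} we may therefore assume \eqref{eq:Morrey} for some $R_0\in(0,1)$.

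\smallskip
\noindent\emph{Step 2: the positive part of $H$.}
Fix $\theta\in C_c^\infty(B_{R_0/2})$ with $0\le\theta\le1$ and $\theta=1$ on $B_{R_0/4}$, and take $\eta=\theta\eta_L$ in Lemma \ref{lem:head}. With $f=(|u|^3+H_+^{3/2})\mathbf 1_{B_{R_0/2}}$ we have
\[
 \kappa\le2\int f|\nabla\theta|^2\,dx+2\int f|\nabla\eta_L|^2\,dx ,
\]
which is bounded in $L$ by Lemma \ref{lem:log}. Hence $H_+\in L^{5/2}(B_{R_0/4})$, and H\"older's inequality gives
\begin{equation}\label{eq:Hsmall}
 R^{-3}\int_{B_R}H_+\,dx\le C\|H_+\|_{L^{5/2}(B_R)}\longrightarrow0\qquad(R\downarrow0).
\end{equation}

\smallskip
\noindent\emph{Step 3: scales with small defect.}
Let $D(R)=R^{-3}\int_{B_R}(3u_r^2-2H)\,dx$. By \eqref{eq:monotone},
\[
 (\Phi-D)'(R)=\frac{3D(R)}{R}.
\]
The function $\Phi-D$ is bounded by \eqref{eq:Holder}, while $1/R$ is not integrable at zero. Therefore $\liminf_{R\downarrow0}D(R)\le0$. Since $|H|=2H_+-H$,
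\[
 2\delta(R)\le D(R)+4R^{-3}\int_{B_R}H_+\,dx ,
\]
so \eqref{eq:Hsmall} gives $\liminf_{R\downarrow0}\delta(R)=0$. By Lemma \ref{lem:defect}, there is $\lambda\in(0,1/2)$ with $C_5(\lambda)<\eps_*$. Proposition \ref{prop:epsilon}, applied to $(u^{(\lambda)},p^{(\lambda)})$, shows that the solution is smooth near the origin, and hence in $B_1$.
\end{proof}

\section{Rigidity in dimension four: proof of Theorem \ref{thm:four}}\label{sec:four}

In dimension four the logarithmic cutoff can be inserted directly into the energy identity, and the sign of $H$ is not needed.

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Proposition \ref{prop:pressure} we may assume \eqref{eq:Morrey} with $n=4$ and $R_0=\infty$. Then
\begin{equation}\label{eq:growth4}
 \int_{B_R}|u|^2\,dx\le CR^2,\qquad\int_{B_R}|x|^{1/2}|H|^{3/2}\,dx\le CR^{3/2}.
\end{equation}
Put $v=\eta_Lu$ and $Y=\|\nabla v\|_{L^2}$. The Hardy and Sobolev inequalities in $\R^4$ give
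\[
 \int\frac{|v|^3}{|x|}\,dx\le\bigl\||x|^{-1}v\bigr\|_{L^2}\|v\|_{L^4}^2\le CY^3 .
\]
Testing the momentum equation with $\eta_L^2u$ and using H\"older's inequality, we find
\begin{align*}
 Y^2&=\int|u|^2|\nabla\eta_L|^2\,dx+2\int Hv\cdot\nabla\eta_L\,dx\\
 &\le\int|u|^2|\nabla\eta_L|^2\,dx
 +CY\Bigl(\int|x|^{1/2}|H|^{3/2}|\nabla\eta_L|^{3/2}\,dx\Bigr)^{2/3}.
\end{align*}
By \eqref{eq:growth4} and Lemma \ref{lem:log} with $s=2$ and $s=3/2$, this gives $Y^2\le CL^{-1}+CL^{-1/3}Y$. Hence $\|\eta_Lu\|_{L^4}\le CY\to0$ as $L\to\infty$. Thus $u\equiv0$, and then $\nabla p=0$ on the connected set $\R^4\setminus\{0\}$.
\end{proof}

\appendix
\section{Normalization of the pressure}

Here we derive the pressure bound in \eqref{eq:Morrey} from the velocity bound. The equations are used only away from the origin. For $j\in\mathbb Z$ let $A_j=\{2^j<|x|<2^{j+2}\}$.

\begin{Prop}\label{prop:pressure}
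Let $n\ge4$ and $0<R_1\le\infty$. Let $(u,p)$ be a smooth solution of \eqref{eq:NS} in $B_{R_1}\setminus\{0\}\subset\R^n$ such that
\[
 \int_{B_R}|u|^3\,dx\le MR^{n-3}\qquad(0<R<R_1).
\]
Then, for some constant $c$, the pair $(u,p-c)$ satisfies \eqref{eq:Morrey} with $R_0=R_1/4$ and $K=K(n,M)$.
\end{Prop}

We use the telescoping argument familiar from the theory of Campanato spaces.

\begin{Lem}\label{lem:dyadic}
Let $s\ge1$, $0<a<n/s$ and $J\in\mathbb Z\cup\{\infty\}$. Suppose that for every integer $j\le J$ there is a constant $c_j$ with
\[
 \Bigl(\frac1{|A_j|}\int_{A_j}|f-c_j|^s\,dx\Bigr)^{1/s}\le N2^{-aj}.
\]
Then there is a constant $c$ such that $\int_{B_R}|f-c|^s\,dx\le CN^sR^{n-as}$ for $0<R<2^{J+2}$, where $C=C(n,s,a)$.
\end{Lem}

\begin{proof}
The set $A_j\cap A_{j+1}$ fills a fixed proportion of both annuli, so $|c_{j+1}-c_j|\le CN2^{-aj}$ for $j<J$. Let $c=c_J$ if $J$ is finite, and $c=\lim_{j\to\infty}c_j$ otherwise. Then $|c_j-c|\le CN2^{-aj}$, and hence
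\[
 \int_{A_j}|f-c|^s\,dx\le CN^s2^{(n-as)j}.
\]
Sum over the integers $j\le J$ with $2^j<R$. The corresponding annuli cover $B_R\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pressure}]
In this proof $C=C(n,M)$. By Lemma \ref{lem:dyadic} with $s=3/2$, $a=2$ and $J=\sup\{j:2^{j+3}<R_1\}$, it suffices to find constants $c_j$ such that
\begin{equation}\label{eq:oscillation}
 \Bigl(\frac1{|A_j|}\int_{A_j}|p-c_j|^{3/2}\,dx\Bigr)^{2/3}\le C\,2^{-2j}
 \qquad\text{whenever }2^{j+3}<R_1 .
\end{equation}
After the rescaling \eqref{eq:scaling} with $\lambda=2^j$, we may assume $j=0$ and $R_1>8$.

Let $A^*=\{1/2<|x|<8\}$ and $q=\mathcal R_k\mathcal R_l(\mathbf 1_{A^*}u_ku_l)$, where $\mathcal R_k$ are the Riesz transforms. Then
\[
 \|q\|_{L^{3/2}(\R^n)}\le C\|u\|_{L^3(A^*)}^2\le C,
\]
and $-\Delta q=\partial_k\partial_l(u_ku_l)$ in $\mathcal D'(A^*)$. By \eqref{eq:pointwise}, $h:=p-q$ is harmonic in $A^*$.

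Fix a radial $\rho\in C_c^\infty(B_{1/2})$ with integral one. The mean value property gives $h=\rho*h$ in $A_0$. Since $\nabla p=\Delta u-\partial_k(u_ku)$, it follows that
\[
 \nabla h=(\Delta\rho)*u-(\partial_k\rho)*(u_ku)-(\nabla\rho)*q\qquad\text{in }A_0 .
\]
Consequently,
\[
 \sup_{A_0}|\nabla h|\le C\int_{A^*}\bigl(|u|+|u|^2+|q|\bigr)\,dx\le C .
\]
Any two points of $A_0$ are joined by a path in $A_0$ of bounded length, so $|h-c_0|\le C$ in $A_0$ for some constant $c_0$. As $p-c_0=q+(h-c_0)$, this proves \eqref{eq:oscillation}.
\end{proof}

\end{document}
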